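# Centers of Partition Algebras

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Much of the representation theory of the symmetric group $S_n$ can be read from its Jucys–Murphy elements $J_i=\sum_{j<i}(j\ i)$. They have three basic properties:

(i) they commute, and each irreducible $\mathbb CS_n$-module has a basis of simultaneous eigenvectors, unique up to scalars;

(ii) over any commutative ring $R$, the symmetric polynomials in $J_1,\dots,J_n$ are exactly the center of $RS_n$ [Ju], [Mu];

(iii) $J_n$ and the center of $\mathbb CS_{n-1}$ generate the centralizer of $\mathbb CS_{n-1}$ in $\mathbb CS_n$ [VO, Theorem 2.8].

For $\delta\in R$ the partition algebras form a tower
$$RA_0(\delta)\subseteq RA_{1/2}(\delta)\subseteq RA_1(\delta)\subseteq RA_{3/2}(\delta)\subseteq\cdots .$$
Halverson and Ram constructed Murphy elements $L_{1/2},L_1,L_{3/2},\dots$ for this tower. They proved that the partial sums of these elements are central, and that the analogue of (i) holds over $\mathbb C$ when the algebra is semisimple [HR, Theorems 3.35 and 3.37]. This paper establishes the analogues of (ii) and (iii), with no hypothesis on the ring or on the parameter.

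Put $X_i=L_i-1$ and $Y_i=\delta-1-L_{i-1/2}$. For $\ell\in\frac12\mathbb Z_{\ge0}$ let $h\mapsto h^{(\ell)}$ be the homomorphism on the ring of symmetric functions whose values on the elementary symmetric functions are given by
$$\sum_{r\ge0}e_r^{(\ell)}t^r=\frac{\prod_{i=1}^{\lfloor\ell\rfloor}(1+tX_i)}{\prod_{i=1}^{\lceil\ell\rceil}(1+tY_i)}.\tag{0.1}$$
Thus $h^{(\ell)}$ is a supersymmetric polynomial in the Murphy elements. For every commutative ring $R$, every $\delta\in R$ and every $\ell$ we obtain the following.

(a) The center of $RA_\ell(\delta)$ is a free $R$-module with basis $\{m_\nu^{(\ell)}:|\nu|\le\ell\}$, where $m_\nu$ is the monomial symmetric function. In particular its rank does not depend on $R$ or $\delta$ (Theorem 4.4).

(b) For $\ell>0$, the centralizer of $RA_{\ell-1/2}(\delta)$ in $RA_\ell(\delta)$ is commutative. It is generated by $L_\ell$ and the center of $RA_{\ell-1/2}(\delta)$, and it has an explicit basis (Theorem 4.4).

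(c) The same results hold for the quotients $\operatorname{End}_{RS_n}(V^{\otimes k})$ and $\operatorname{End}_{RS_{n-1}}(V^{\otimes k})$, where $V=R^n$, for all $n$ and $k$ (Theorem 4.5).

(d) For integer $\ell$ the center has a second basis, whose coefficients are given by a closed formula. This basis determines the center of the partition category (Theorem 5.2 and Corollary 5.3).

(e) As an algebra, the center is obtained by base change from an explicit subalgebra of a product of copies of $\mathbb Z[x]$. It is generated by $\lfloor\ell\rfloor$ elements, and in general no fewer will do (Theorem 6.2 and Corollary 6.3).

The closest earlier result is due to Creedon [Cr1], who built on Enyang's recursion for the Murphy elements [En]. Over $\mathbb C$ and for integer $\ell$, he proved that supersymmetric polynomials in the Murphy elements are central, that they separate the blocks, and that they fill the center when the algebra is semisimple. He left the nonsemisimple case open. Statement (a) settles that case, and also covers positive characteristic, integral coefficients and half-integer levels. Brundan and Vargas [BV] obtained closely related central elements of the partition category from the Heisenberg category, in characteristic zero. The parallel question for walled Brauer algebras was recently answered in characteristic zero by Hirota [Hi], using Khovanov arc algebras. As far as we know, (a)–(e) are new outside the semisimple setting.

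Several ingredients come from elsewhere. The centrality of (0.1) is essentially the result of [Cr1] and [BV] just mentioned; we include a short proof which works over $\mathbb Z[x]$. Interpolating central elements of symmetric groups goes back to Farahat and Higman [FH] (see also [Ry]), and was applied to the partition category by Comes and Ostrik [CO]. Lemma 3.1 adapts to an arbitrary parameter the description of invariant matrices by Bowman, Doty and Martin [BDM1, §3]. The triangularity in Proposition 4.3 follows Murphy's argument for $S_n$ [Mu].

The step that makes the proof work is Lemma 3.4. The coefficients of a central element form a function on partial permutations, and this function satisfies linear relations which allow cycles to be removed one at a time *without dividing by anything*. This bounds the center from above over every ring. The proof of (a)–(c) uses no information about blocks or nonsemisimple representations.

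We do not treat centralizers of $RA_j(\delta)$ in $RA_\ell(\delta)$ with $\ell-j>\frac12$.

## 1. Partition Algebras

Throughout, $R$ is a commutative ring with identity, $\delta\in R$, $k\in\mathbb Z_{\ge0}$, and $[n]=\{1,\dots,n\}$. A partition $\nu$ has size $|\nu|$ and $l(\nu)$ parts.

Let $A_k$ be the set of set partitions of $\{1,\dots,k,1',\dots,k'\}$, drawn as diagrams with the unprimed vertices on top. Let $A_{k+1/2}\subseteq A_{k+1}$ consist of the diagrams in which $k+1$ and $(k+1)'$ share a block. The algebra $RA_\ell(\delta)$ has basis $A_\ell$. To multiply two diagrams, stack the first on the second and replace each component confined to the middle row by a factor $\delta$. Adding a vertical strand embeds $RA_k(\delta)$ in $RA_{k+1/2}(\delta)$. For an indeterminate $x$ write
$$\mathcal A_\ell=\mathbb Z[x]A_\ell(x),\qquad\text{so that}\qquad RA_\ell(\delta)=R\otimes_{\mathbb Z[x]}\mathcal A_\ell\quad\text{via }x\mapsto\delta .$$

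*Matrix coefficients*

Let $\Omega=\mathbb Z_{>0}$. Words $a,b\in\Omega^k$ label the vertex $i$ by $a_i$ and the vertex $i'$ by $b_i$. The *pattern* of $(a,b)$ is the set partition of the vertices according to their labels. For $d\in A_k$ put $d(a,b)=1$ if the labels are constant on each block of $d$, and $d(a,b)=0$ otherwise. Define $z(a,b)$ for $z\in RA_k(\delta)$ by linearity.

We have $d(a,b)=1$ exactly when $d$ refines the pattern of $(a,b)$. By unitriangularity, $z\mapsto z(\cdot,\cdot)$ is a bijection from $RA_k(\delta)$ to the $R$-valued functions of the pattern. The values $z(a,b)$ are the coordinates of $z$ in the basis $\{x_d\}$ of [HR]. Inside $RA_{k+1}(\delta)$, the subalgebra $RA_{k+1/2}(\delta)$ corresponds to the functions which vanish whenever $a_{k+1}\ne b_{k+1}$.

*Tensor space*

Let $n\ge1$ and let $V=R^n$ be the permutation module of $S_n$, with basis $v_1,\dots,v_n$. Put $v_a=v_{a_1}\otimes\cdots\otimes v_{a_k}$. The formula
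$$v_a\,z=\sum_{b\in[n]^k}z(a,b)\,v_b\tag{1.1}$$
defines a right action of $RA_k(n)$ on $V^{\otimes k}$ which commutes with the diagonal left action of $S_n$ [HR, §3]. Let $R\bar A_\ell(n)$ be the image of $RA_\ell(n)$ in the endomorphisms of $V^{\otimes\lceil\ell\rceil}$. Patterns with at most $n$ blocks index the $S_n$-orbits on pairs of words in $[n]$. Hence
$$R\bar A_k(n)=\operatorname{End}_{RS_n}(V^{\otimes k})\qquad\text{and}\qquad R\bar A_{k+1/2}(n)\cong\operatorname{End}_{RS_{n-1}}(V^{\otimes k}),$$
where the isomorphism is restriction to $V^{\otimes k}\otimes v_n$.

Every pattern occurs once $n$ is large, and a nonzero polynomial has finitely many roots. This gives a principle which will be used repeatedly:
$$\text{an element of }\mathcal A_\ell\text{ is zero if, for all large }n,\text{ it acts as zero on }(\mathbb Z^n)^{\otimes\lceil\ell\rceil}\text{ at }x=n.\tag{1.2}$$

*Multiplication rules*

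Suppose that $F\colon\Omega\to R$ takes a constant value $F_\infty$ outside a finite set $S$. Define
$${\sum_c}^{\delta}F(c)=\sum_{c\in S}F(c)+(\delta-|S|)F_\infty .\tag{1.3}$$
This does not depend on $S$. If $F$ vanishes away from one point, then (1.3) is the value of $F$ at that point. If $\delta=n$ and $S\subseteq[n]$, then (1.3) is the ordinary sum over $[n]$.

We need three kinds of diagrams.

- $p_{ij}$ has the block $\{i,j,i',j'\}$, and its other strands are vertical.
- $p_i$ has the blocks $\{i\}$ and $\{i'\}$, and its other strands are vertical.
- For $k\ge1$, $u\in A_k$ has the two blocks $\{1,\dots,k\}$ and $\{1',\dots,k'\}$.

Write $a[i\to c]$ for the word $a$ with $a_i$ replaced by $c$, and $c^k$ for a constant word. For $z\in RA_k(\delta)$,
$$(p_{ij}z)(a,b)=\mathbf 1_{a_i=a_j}\,z(a,b),\qquad (zp_{ij})(a,b)=\mathbf 1_{b_i=b_j}\,z(a,b),\tag{1.4}$$
$$(p_iz)(a,b)={\sum_c}^{\delta}z(a[i\to c],b),\qquad (zp_i)(a,b)={\sum_c}^{\delta}z(a,b[i\to c]),\tag{1.5}$$
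$$(uz)(\xi^k,\eta^k)={\sum_c}^{\delta}z(c^k,\eta^k),\qquad (zu)(\xi^k,\eta^k)={\sum_c}^{\delta}z(\xi^k,c^k).\tag{1.6}$$
Formula (1.6) also holds for $z\in RA_{k+1}(\delta)$, with a fixed last letter appended to each word. Conjugation by a permutation diagram permutes the positions of $a$ and $b$ simultaneously.

To check these rules it is enough to take $z$ to be a diagram and $R=\mathbb Z[x]$. Both sides are then polynomials in $x$, and they agree at all large $x=n$ by matrix multiplication in (1.1). The same rules hold in $R\bar A_k(n)$, with $\Omega=[n]$ and with ordinary sums.

## 2. Murphy Elements

For $\sigma\in S_n$ let $|\sigma|$ be $n$ minus the number of cycles of $\sigma$. This is the least number of transpositions with product $\sigma$. If $\mathcal F_d\subseteq\mathbb ZS_n$ is the span of the $\sigma$ with $|\sigma|\le d$, then $\mathcal F_d\mathcal F_e\subseteq \mathcal F_{d+e}$. For $\alpha\in[n]$ put
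$$K_\alpha=\sum_{c\ne\alpha}(\alpha\ c),\qquad G(t)=\sum_{\sigma\in S_n}t^{|\sigma|}\sigma,\qquad G_\alpha(t)=\sum_{\sigma(\alpha)=\alpha}t^{|\sigma|}\sigma .$$
Note that $K_n=J_n$. A permutation $\sigma$ which moves $\alpha$ is uniquely of the form $(\alpha\ c)\tau$ with $\tau(\alpha)=\alpha$, and then $|\sigma|=|\tau|+1$. This gives Jucys's identities
$$G(t)=(1+tK_\alpha)G_\alpha(t),\qquad G(t)=\prod_{i=1}^n(1+tJ_i),\qquad G_n(t)=\prod_{i=1}^{n-1}(1+tJ_i).\tag{2.1}$$
On the trivial module $G(t)$ acts by $\gamma(t)=\prod_{c=0}^{n-1}(1+ct)$.

Define $X_i\in\mathcal A_i$ and $Y_i\in\mathcal A_{i-1/2}$ by requiring that, at $x=n$,
$$(v\otimes v_\alpha)X_i=K_\alpha(v\otimes v_\alpha),\qquad (v\otimes v_\alpha)Y_i=(K_\alpha v)\otimes v_\alpha,\qquad\text{for }v\in V^{\otimes(i-1)}.\tag{2.2}$$
Such elements exist. Indeed, the $(a,b)$ coefficient of either operator counts certain transpositions $(a_i\ c)$, and all letters $c$ which do not occur in $a$ or $b$ behave alike. So the count is a polynomial in $n$, with integer coefficients, which depends only on the pattern. Uniqueness follows from (1.2).

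Put
$$L_i=X_i+1\qquad\text{and}\qquad L_{i-1/2}=x-1-Y_i .$$
By [HR, Theorem 3.35(b)] these are the Murphy elements of Halverson and Ram. The normalization is that of [En], in which $L_{1/2}=0$ and $L_1=p_1$. It differs from that of [HR] only by additive constants in the first few elements.

Define power series $E^{(\ell)}(t)=\sum_re_r^{(\ell)}t^r\in\mathcal A_\ell[[t]]$ by
$$E^{(0)}=1,\qquad E^{(i-1/2)}=E^{(i-1)}(1+tY_i)^{-1},\qquad E^{(i)}=E^{(i-1/2)}(1+tX_i).\tag{2.3}$$

**Proposition 2.4.**

(a) *At $x=n$, for $v\in V^{\otimes k}$ and $\alpha\in[n]$,*
$$vE^{(k)}=\gamma(t)^{-1}G(t)v\qquad\text{and}\qquad (v\otimes v_\alpha)E^{(k+1/2)}=\gamma(t)^{-1}\big(G_\alpha(t)v\big)\otimes v_\alpha .$$

(b) *Each $e_r^{(\ell)}$ is central in $\mathcal A_\ell$. The elements $L_\ell$ commute with one another, and $L_\ell$ commutes with $\mathcal A_{\ell-1/2}$.*

*Proof.* (a) The first formula is clear for $k=0$. Assume it for $k$, and let $\Gamma$ be the operator defined by the right side of the second formula. By (2.1) and (2.2),
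$$(v\otimes v_\alpha)\Gamma(1+tY_{k+1})=\gamma^{-1}\big((1+tK_\alpha)G_\alpha v\big)\otimes v_\alpha=(vE^{(k)})\otimes v_\alpha .$$
So $E^{(k+1/2)}$ acts as $\Gamma$. Since $(G_\alpha v)\otimes v_\alpha=G_\alpha(v\otimes v_\alpha)$,
$$(v\otimes v_\alpha)\Gamma(1+tX_{k+1})=\gamma^{-1}(1+tK_\alpha)G_\alpha(v\otimes v_\alpha)=\gamma^{-1}G\,(v\otimes v_\alpha).$$
This is the first formula for $k+1$.

(b) Diagrams commute with $S_n$, and those in $A_{k+1/2}$ preserve each subspace $V^{\otimes k}\otimes v_\alpha$. Centrality therefore follows from (a) and (1.2). The other assertions hold because $X_i=e_1^{(i)}-e_1^{(i-1/2)}$ and $Y_i=e_1^{(i-1)}-e_1^{(i-1/2)}$. ∎

Let $\Lambda=\mathbb Z[e_1,e_2,\dots]$ be the ring of symmetric functions [Mac, §I.2]. The assignment $e_r\mapsto e_r^{(\ell)}$ extends to a homomorphism $h\mapsto h^{(\ell)}$ from $\Lambda$ to the center of $\mathcal A_\ell$, as in (0.1). We use the same notation for the images in $RA_\ell(\delta)$ and $R\bar A_\ell(n)$. Over $\mathbb C$, the normalized elements of [Cr1] are $X_i-(\frac\delta2-1)$ and $-Y_i+(\frac\delta2-1)$. A common shift of the $X_i$ and $Y_i$ preserves supersymmetry, so the elements $h^{(k)}$ lie in the subalgebra studied there.

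Define homomorphisms $\varphi\colon\Lambda\to Z(\mathbb ZS_n)$ and $\varphi'\colon\Lambda\to Z(\mathbb ZS_{n-1})$ by
$$\sum_r\varphi(e_r)t^r=\frac{G(t)}{\gamma(t)}\qquad\text{and}\qquad\sum_r\varphi'(e_r)t^r=\frac{G_n(t)}{\gamma(t)}.$$
By Proposition 2.4,
$$v\,h^{(k)}=\varphi(h)v\qquad\text{and}\qquad (v\otimes v_n)h^{(k+1/2)}=(\varphi'(h)v)\otimes v_n.\tag{2.5}$$
Since $\gamma(0)=1$, it follows from (2.1) that, for $h$ homogeneous of degree $d$,
$$\varphi(h)\equiv h(J_1,\dots,J_n)\qquad\text{and}\qquad\varphi'(h)\equiv h(J_1,\dots,J_{n-1})\pmod{\mathcal F_{d-1}},\tag{2.6}$$
and all four elements lie in $\mathcal F_d$.

## 3. Partial Permutations

We treat centers and centralizers together. In each of the following cases we study the centralizer $Z(A,B)$ of a subalgebra $B$ in an algebra $A$.

| case | level of $A$ | level of $B$ |
|---|---|---|
| I | $k$ | $k$ |
| II | $k+\frac12$ | $k+\frac12$ |
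| III | $k+\frac12$ | $k$ |
| IV | $k+1$ | $k+\frac12$ |

There are two settings, and the proofs are the same in both. In the first, $A$ and $B$ are the partition algebras $RA_\ell(\delta)$ of the indicated levels and $\Omega=\mathbb Z_{>0}$. In the second, they are the quotients $R\bar A_\ell(n)$, $\Omega=[n]$, and $\sum^\delta$ means the ordinary sum.

A *partial permutation* is a finite set $\pi\subseteq\Omega\times\Omega$ of *arrows* $(\xi,\eta)$, no two of which have the same source $\xi$ or the same target $\eta$. Its *support* is the set of all sources and targets. As a directed graph on its support, $\pi$ is a disjoint union of cycles and paths. A loop counts as a cycle.

In cases II–IV the words $a,b$ have length $k+1$, and we fix their last letters $\alpha=a_{k+1}$ and $\beta=b_{k+1}$. In cases II and III only $\beta=\alpha$ needs to be considered. Put
$$\rho=\begin{cases}\{(\alpha,\beta)\}&\text{in cases II and IV},\\ \emptyset&\text{in cases I and III},\end{cases}\qquad\qquad\pi(a,b)=\rho\cup\{(a_i,b_i):1\le i\le k\}.$$
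Let $\mathcal P$ be the set of partial permutations $\pi\supseteq\rho$ with $|\pi\setminus\rho|\le k$. Functions on $\mathcal P$ are extended by zero to sets of arrows which are not partial permutations.

*The function attached to a centralizing element*

**Lemma 3.1.** *Let $z\in Z(A,B)$. There is a unique function $f\colon\mathcal P\to R$ such that $z(a,b)=f(\pi(a,b))$ and*
$$f(\pi)={\sum_c}^{\delta}f\big(\pi\cup\{(\xi,c)\}\big)={\sum_c}^{\delta}f\big(\pi\cup\{(c,\eta)\}\big)\tag{3.2}$$
*for all $\xi,\eta\in\Omega$ and all $\pi\in\mathcal P$ with $|\pi\setminus\rho|<k$.*

*Proof.* Let $T$ be the set of positions which contribute to $\pi(a,b)$. Thus $T=[k]$ if $\rho=\emptyset$, and $T=[k+1]$ otherwise. The algebra $B$ contains $p_{ij}$ for distinct $i,j\in T$, the elements $p_i$ for $i\le k$, the permutation diagrams in $A_k$, and $u$ if $k\ge1$.

Since $z$ commutes with the $p_{ij}$, (1.4) shows that $z(a,b)=0$ unless $\pi(a,b)$ is a partial permutation. Since $z$ commutes with $p_i$, (1.5) gives
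$${\sum_c}^{\delta}z(a[i\to c],b)={\sum_c}^{\delta}z(a,b[i\to c]).\tag{3.3}$$
The left side does not involve $a_i$ and the right side does not involve $b_i$. So their common value $z_i(a,b)$ depends on neither.

Suppose that $i\le k$ and that the arrow $(a_i,b_i)$ also occurs in another position of $T$. Then only the term $c=b_i$ on the right of (3.3) can be nonzero, and so $z(a,b)=z_i(a,b)$. Consequently $z(a,b)$ is unchanged when a repeated arrow in a position $i\le k$ is overwritten by any arrow from $T\setminus\{i\}$. It is also unchanged when the first $k$ positions are permuted.

Any two pairs of words with the same partial permutation $\pi(a,b)$ are related by these moves. To see this, keep one position for each arrow of $\pi\setminus\rho$, overwrite the other positions in $[k]$ by one chosen arrow of $\pi$, and permute. This defines $f(\pi)$ for every $\pi\in\mathcal P$, except for $\pi=\emptyset$ when $k\ge1$.

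Let $\pi\ne\emptyset$ and $|\pi\setminus\rho|<k$. Choose $a,b$ so that the arrows in the positions $T\setminus\{k\}$ are exactly those of $\pi$. Placing a repeated arrow in position $k$ shows that $z_k(a,b)=f(\pi)$. Placing $(\xi,\eta)$ there instead, (3.3) becomes (3.2).

Finally, suppose that $\rho=\emptyset$ and $k\ge1$. Since $z$ commutes with $u$, (1.6) gives
$${\sum_c}^{\delta}f(\{(\xi,c)\})={\sum_c}^{\delta}f(\{(c,\eta)\})\qquad\text{for all }\xi,\eta .$$
Define $f(\emptyset)$ to be this common value, as (3.2) requires. ∎

*Removing cycles*

Call $\pi\in\mathcal P$ *reduced* if no arrow of $\pi\setminus\rho$ lies on a cycle and, in cases II–IV, no arrow of $\pi\setminus\rho$ has target $\alpha$.

**Lemma 3.4.** *If the function $f$ of Lemma 3.1 vanishes on the reduced elements of $\mathcal P$, then $f=0$.*

*Proof.* *Step 1.* Let $\mathcal P_0$ be the set of $\pi\in\mathcal P$ such that no arrow of $\pi\setminus\rho$ has target $\alpha$. In case I put $\mathcal P_0=\mathcal P$. We show that $f$ vanishes on $\mathcal P_0$, by induction on the number of cycles.

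If $\pi\in\mathcal P_0$ is not reduced, choose an arrow $(\xi,\eta)\in\pi\setminus\rho$ which lies on a cycle, and put $\pi'=\pi\setminus\{(\xi,\eta)\}$. By (3.2),
$$f(\pi')={\sum_c}^{\delta}f\big(\pi'\cup\{(c,\eta)\}\big).$$
In $\pi'$ the chosen cycle has become a path from $\eta$ to $\xi$, or has disappeared if it was a loop. Adding an arrow $(c,\eta)$ therefore creates a cycle only when $c=\xi$. So $\pi'$, and every partial permutation $\pi'\cup\{(c,\eta)\}$ with $c\ne\xi$, lies in $\mathcal P_0$ and has fewer cycles than $\pi$. By induction $f$ vanishes on all of these. The displayed equation now reads $0=f(\pi)$.

*Step 2.* Let $\pi\in\mathcal P\setminus\mathcal P_0$, and let $(\xi,\alpha)$ be its arrow with target $\alpha$. Put $\pi'=\pi\setminus\{(\xi,\alpha)\}$ and use the other half of (3.2):
$$f(\pi')={\sum_c}^{\delta}f\big(\pi'\cup\{(\xi,c)\}\big).$$
By Step 1 the left side vanishes, and so do the terms with $c\ne\alpha$. Hence $f(\pi)=0$. ∎

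A reduced $\pi$ is a union of paths, together with the loop $\rho$ if $\rho=\{(\alpha,\alpha)\}$. In cases II–IV, a path which contains $\alpha$ starts at $\alpha$. Let $r$ be the number of arrows in this path, with $r=0$ if there is no such path and in case I. Let $\nu$ be the partition which lists the numbers of arrows in the other paths. Call $(r,\nu)$ the *type* of $\pi$.

When $\Omega=\mathbb Z_{>0}$, the set $\mathcal T$ of types which occur, as $\alpha$ and $\beta$ vary, is given by
$$\begin{array}{ll}r=0\text{ and }|\nu|\le k,&\text{in cases I and II},\\ r+|\nu|\le k,&\text{in case III},\\ |\nu|\le k\text{ and }r+|\nu|\le k+1,&\text{in case IV}.\end{array}\tag{3.5}$$
In case IV the types with $r=0$ come from $\beta=\alpha$, and those with $r\ge1$ come from $\beta\ne\alpha$. When $\Omega=[n]$ the paths must also fit in $[n]$. So $\mathcal T$ is cut down by the further condition $|\nu|+l(\nu)\le n$ in case I, and $r+|\nu|+l(\nu)\le n-1$ in cases II–IV.

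The coefficients $z(a,b)$ are invariant under relabelling $\Omega$. Hence the value of $f$ on a reduced $\pi$ depends only on the type of $\pi$. Denote this value by $[z]_{r,\nu}$. It is linear in $z$ and compatible with change of base ring. Lemmas 3.1 and 3.4, applied to each $(\alpha,\beta)$, give the following bound.

**Proposition 3.6.** *The $R$-linear map*
$$Z(A,B)\longrightarrow R^{\mathcal T},\qquad z\longmapsto\big([z]_{r,\nu}\big)_{(r,\nu)\in\mathcal T},$$
*is injective.*

## 4. Centers and Centralizers

For $(r,\nu)\in\mathcal T$ define
$$w_{r,\nu}=\begin{cases}m_\nu^{(k)}&\text{in case I},\\ m_\nu^{(k+1/2)}&\text{in case II},\\ m_\nu^{(k+1/2)}\,Y_{k+1}^{\,r}&\text{in case III},\\ m_\nu^{(k+1/2)}\,X_{k+1}^{\,r}&\text{in case IV}.\end{cases}\tag{4.1}$$
By Proposition 2.4(b), these elements lie in $Z(A,B)$. Write
$$(r',\lambda)\prec(r,\nu)\quad\text{if}\quad r'+|\lambda|<r+|\nu|,\quad\text{or if}\quad r'+|\lambda|=r+|\nu|\ \text{ and }\ l(\lambda)<l(\nu).$$

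For $g=\sum_\sigma g_\sigma\sigma\in\mathbb ZS_n$ and a set of arrows $\pi\subseteq[n]\times[n]$ put
$$g\langle\pi\rangle=\sum_{\sigma\supseteq\pi}g_\sigma,\tag{4.2}$$
where a permutation is identified with its set of arrows $(\xi,\sigma(\xi))$. The coefficient of $v_b$ in $gv_a$ is $g\langle\{(a_i,b_i)\}_i\rangle$. The *closure* $\bar\pi\in S_n$ of a partial permutation $\pi$ of $[n]$ is obtained by closing each path into a cycle and fixing the points outside the support.

**Proposition 4.3.** *Let $(r,\nu),(r',\lambda)\in\mathcal T$. Then $[w_{r,\nu}]_{r,\nu}=1$. If $(r',\lambda)\ne(r,\nu)$, then $[w_{r,\nu}]_{r',\lambda}=0$ unless $(r',\lambda)\prec(r,\nu)$.*

*Proof.* It is enough to work in the second setting, with $R=\mathbb Z$ and $\Omega=[n]$. Indeed, in the first setting with $R=\mathbb Z[x]$ the entries are polynomials, which are determined by their values at large $x=n$. Other rings are then obtained by base change. In cases II–IV take $\alpha=n$.

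*Step 1: passing to $\mathbb ZS_n$.* Put $g=\varphi(m_\nu)$ in case I, and $g=J_n^{\,r}\varphi'(m_\nu)$ otherwise. By (2.2),
$$(v\otimes v_n)Y_{k+1}^{\,r}=(J_n^{\,r}v)\otimes v_n\qquad\text{and}\qquad(v\otimes v_n)X_{k+1}^{\,r}=J_n^{\,r}(v\otimes v_n).$$
The second formula follows by induction on $r$, since $X_{k+1}$ commutes with $S_n$. Together with (2.5), these formulas show that $w_{r,\nu}(a,b)=g\langle\pi(a,b)\rangle$ in all four cases. The function $\pi\mapsto g\langle\pi\rangle$ satisfies (3.2), so it is the function attached to $w_{r,\nu}$ by Lemma 3.1. Thus
$$[w_{r,\nu}]_{r',\lambda}=g\langle\pi\rangle,\qquad\text{for }\pi\text{ reduced of type }(r',\lambda).$$

*Step 2: degrees.* Put $d=r+|\nu|$ and $d'=r'+|\lambda|$. As a graph on $[n]$, $\pi$ has $n-d'$ components. If $\sigma\supseteq\pi$, then each component lies in a cycle of $\sigma$. So $|\sigma|\ge d'$, with equality only for $\sigma=\bar\pi$. Since $g\in\mathcal F_d$, we get $g\langle\pi\rangle=0$ if $d'>d$. If $d'<d$ there is nothing to prove.

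Assume that $d'=d$. By (2.6), $g\langle\pi\rangle$ is the coefficient of $\bar\pi$ in
$$m_\nu(J_1,\dots,J_n)\quad\text{(case I)},\qquad\text{or}\qquad J_n^{\,r}\,m_\nu(J_1,\dots,J_{n-1})\quad\text{(cases II–IV)}.$$

*Step 3: counting factorizations.* Expand this element as a sum of products of $d$ transpositions, and consider a product which equals $\bar\pi$. Its factors are the edges of a graph on $[n]$. This graph has at least $n-d$ components, and each component is a union of cycles of $\bar\pi$. Since $\bar\pi$ has exactly $n-d$ cycles, the graph is a forest whose components are the cycles of $\bar\pi$.

A factor $J_i^{\,e}$ contributes a star with $e$ edges, joining $i$ to smaller vertices. There are $l(\nu)$ stars which come from $m_\nu$. In cases II–IV there is also a star with $r$ edges centered at $n$. Each of the $l(\lambda)$ cycles of $\bar\pi$ corresponding to the parts of $\lambda$ contains at least one star which comes from $m_\nu$. Hence $l(\lambda)\le l(\nu)$.

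If $l(\lambda)=l(\nu)$, then each of these cycles consists of exactly one star, and in cases II–IV the cycle through $n$ consists of the star at $n$. This forces $(r',\lambda)=(r,\nu)$.

Finally, let $(r',\lambda)=(r,\nu)$. The center of each star must be the largest entry of its cycle, and this singles out one monomial of $m_\nu$. A cycle of length $e+1$ through $i$ can be written in exactly one way as $(j_1\ i)\cdots(j_e\ i)$. So the coefficient is $1$. ∎

**Theorem 4.4.** *Let $R$ be a commutative ring, $\delta\in R$, $\ell\in\frac12\mathbb Z_{\ge0}$ and $k\in\mathbb Z_{\ge0}$.*

(a) *The center of $RA_\ell(\delta)$ is a free $R$-module with basis $\{m_\nu^{(\ell)}:|\nu|\le\ell\}$. It is generated as an $R$-algebra by $e_1^{(\ell)},\dots,e_{\lfloor\ell\rfloor}^{(\ell)}$, and*
$$Z(RA_\ell(\delta))=R\otimes_{\mathbb Z[x]}Z(\mathcal A_\ell).$$

(b) *The centralizer of $RA_k(\delta)$ in $RA_{k+1/2}(\delta)$ is free with basis*
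$$\big\{m_\nu^{(k+1/2)}Y_{k+1}^{\,r}\ :\ r\ge0,\ r+|\nu|\le k\big\}.$$

(c) *The centralizer of $RA_{k+1/2}(\delta)$ in $RA_{k+1}(\delta)$ is free with basis*
$$\big\{m_\nu^{(k+1/2)}X_{k+1}^{\,r}\ :\ r\ge0,\ |\nu|\le k,\ r+|\nu|\le k+1\big\}.$$

(d) *For $\ell>0$, the centralizer of $RA_{\ell-1/2}(\delta)$ in $RA_\ell(\delta)$ is the commutative algebra generated by $L_\ell$ and $Z(RA_{\ell-1/2}(\delta))$.*

*Proof.* By Proposition 4.3, the square matrix $\big([w_{r,\nu}]_{r',\lambda}\big)$ is unitriangular with respect to any total order which extends $\prec$. So the injective map of Proposition 3.6 sends the elements $w_{r,\nu}$ to a basis of $R^{\mathcal T}$. The map is therefore an isomorphism, and the $w_{r,\nu}$ are a basis of $Z(A,B)$. Cases I and II give the basis in (a), and cases III and IV give (b) and (c).

The rest of (a) follows because $m_\nu$ is an integral polynomial in $e_1,\dots,e_{|\nu|}$, and because the basis is defined over $\mathbb Z[x]$.

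By Proposition 2.4(b), the algebra named in (d) is commutative and is contained in the centralizer. It visibly contains the basis in (c). It contains the basis in (b) because, by (2.3), each $e_s^{(k+1/2)}$ is a polynomial in $Y_{k+1}$ and the $e_j^{(k)}$. ∎

In particular, over any ring, the centers of $RA_0(\delta),\dots,RA_\ell(\delta)$ generate the same subalgebra as $L_{1/2},\dots,L_\ell$.

*Centralizer algebras of the symmetric group*

Propositions 3.6 and 4.3 were also proved for $\Omega=[n]$. The argument just given therefore proves the next theorem.

**Theorem 4.5.** *Let $R$ be a commutative ring and $n\ge1$.*

(a) *The center of $R\bar A_k(n)=\operatorname{End}_{RS_n}(V^{\otimes k})$ is free with basis*
$$\{m_\nu^{(k)}:|\nu|\le k,\ |\nu|+l(\nu)\le n\}.$$

(b) *The center of $R\bar A_{k+1/2}(n)$, the centralizer of $R\bar A_k(n)$ in $R\bar A_{k+1/2}(n)$, and the centralizer of $R\bar A_{k+1/2}(n)$ in $R\bar A_{k+1}(n)$ are free. Their bases are the corresponding elements of Theorem 4.4 which satisfy $r+|\nu|+l(\nu)\le n-1$, where $r=0$ for the center.*

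**Corollary 4.6.** *For all $n\ge1$ and $k\ge0$, both maps*
$$Z(RS_n)\longrightarrow Z\big(\operatorname{End}_{RS_n}(V^{\otimes k})\big)\longleftarrow Z(RA_k(n))$$
*are surjective. Moreover, $Z(RS_n)$ maps onto the center of $RS_n/\operatorname{Ann}(V^{\otimes k})$.*

*Proof.* The first statement follows from Theorem 4.5(a) and (2.5). By the main theorem of [BDM1], the images of $RS_n$ and $RA_k(n)$ in $\operatorname{End}_R(V^{\otimes k})$ are each other's centralizers, over any commutative ring. Hence they have the same center, and the second statement follows. ∎

For $k\ge n-1$ the action of $RS_n$ on $V^{\otimes k}$ is faithful. In that range Theorem 4.5(a) recovers property (ii) of the introduction.

## 5. An Explicit Basis

The class sums of $S_n$ do not give elements of $\mathcal A_k$. For example, the sum of all transpositions acts on $V^{\otimes0}$ by $\binom n2$, which is not in $\mathbb Z[n]$. We replace class sums by sums of products of antisymmetrizers. Such products also appear in the description of $\operatorname{Ann}(V^{\otimes k})$ as a cell ideal [BDM2]. This section concerns case I, and we write $[z]_\nu=[z]_{0,\nu}$.

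For a partition $\nu$ put
$$\Delta_\nu=(-1)^{|\nu|}\sum_{\mathcal B}\ \prod_{C\in\mathcal B}\Big(\sum_{\sigma\in\operatorname{Sym}(C)}\operatorname{sgn}(\sigma)\,\sigma\Big)\ \in Z(\mathbb ZS_n),$$
where $\mathcal B$ runs over the unordered collections of pairwise disjoint subsets of $[n]$ with sizes $\nu_1+1,\dots,\nu_{l(\nu)}+1$.

Let $\pi$ be a partial permutation with $s$ points in its support, and let $\operatorname{sgn}(\pi)$ be the sign of its closure. A *grouping* $\mathfrak g$ of $\pi$ consists of

- a set partition of the set of cycles and paths of $\pi$, such that each part contains at most one path, and
- a label, *open* or *closed*, on each part which contains no path.

The *weight* of a part is its number of arrows, diminished by $1$ if the part is closed. The *shape* of $\mathfrak g$ is the partition formed by the nonzero weights, and $o(\mathfrak g)$ is the number of open parts. Define
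$$D_\nu(\pi)=(-1)^{|\nu|}\operatorname{sgn}(\pi)\sum_{\mathfrak g\text{ of shape }\nu}\ \prod_{j=0}^{o(\mathfrak g)-1}(\delta-s-j).\tag{5.1}$$
Let $D_\nu^{(k)}\in RA_k(\delta)$ be the element whose $(a,b)$ coefficient is $D_\nu(\pi(a,b))$ if $\pi(a,b)$ is a partial permutation, and is $0$ otherwise.

**Theorem 5.2.**

(a) *If $\delta=n$, then $D_\nu^{(k)}$ acts on $V^{\otimes k}$ as $\Delta_\nu$.*

(b) *If $|\nu|>k$, then $D_\nu^{(k)}=0$. The elements $D_\nu^{(k)}$ with $|\nu|\le k$ are a basis of $Z(RA_k(\delta))$, and every central element satisfies*
$$z=\sum_{|\nu|\le k}[z]_\nu\,D_\nu^{(k)}.$$

*Proof.* (a) We show that $\Delta_\nu\langle\pi\rangle=D_\nu(\pi)$ for every partial permutation $\pi$ of $[n]$. Fix $\mathcal B$, and consider the sum of the signs of those $\sigma\in\prod_{C\in\mathcal B}\operatorname{Sym}(C)$ which contain $\pi$.

There is no such $\sigma$ unless each arrow of $\pi$ lies inside some $C$ or is a loop outside all of them. Assume this. If some $C$ has two points which are not sources of $\pi$, then right multiplication by their transposition reverses signs, and the sum is $0$. Otherwise there is exactly one such $\sigma$, namely $\bar\pi$, and each $C$ is of one of three kinds:

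(1) one path of $\pi$, together with some cycles;

(2) a union of cycles;

(3) a nonempty union of cycles, together with one point outside the support.

Label the sets of kind (2) closed and those of kind (3) open, and make each loop outside $\bigcup\mathcal B$ into a closed part by itself. The part coming from $C$ has weight $|C|-1$, and the remaining loops have weight $0$. So we obtain a grouping of shape $\nu$.

Conversely, the only parts of weight $0$ in a grouping are closed single loops. To recover $\mathcal B$ from a grouping $\mathfrak g$, one must choose a distinct point outside the support for each open part. There are $\prod_{j=0}^{o(\mathfrak g)-1}(n-s-j)$ such choices. This gives (5.1).

(b) By (a), (1.2) and base change, $D_\nu^{(k)}$ is central, and its function in Lemma 3.1 is $\pi\mapsto D_\nu(\pi)$. The total weight of a grouping is at most the number of arrows, so $D_\nu^{(k)}=0$ for $|\nu|>k$.

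A union of paths with $\lambda_1,\lambda_2,\dots$ arrows has only one grouping. That grouping has shape $\lambda$ and no open parts, and the closure has sign $(-1)^{|\lambda|}$. So $[D_\nu^{(k)}]_\lambda$ is $1$ for $\lambda=\nu$ and $0$ otherwise. The result now follows from Proposition 3.6. ∎

For example, over any ring the center of $RA_2(\delta)$ has the basis whose coefficients are the columns of the following table.

| $\pi(a,b)$ | $D_\emptyset$ | $D_{(1)}$ | $D_{(2)}$ | $D_{(1,1)}$ |
|---|---|---|---|---|
| one loop | $1$ | $1-\delta$ | $0$ | $0$ |
| a path with one arrow | $0$ | $1$ | $0$ | $0$ |
| two loops | $1$ | $3-2\delta$ | $\delta-2$ | $(\delta-2)(\delta-3)$ |
| a loop and a path | $0$ | $1$ | $-1$ | $3-\delta$ |
| a 2-cycle | $0$ | $1$ | $2-\delta$ | $0$ |
| a path with two arrows | $0$ | $0$ | $1$ | $0$ |
| two paths | $0$ | $0$ | $0$ | $1$ |

*The partition category*

The partition category over $R$ with parameter $\delta$ has objects $k\in\mathbb Z_{\ge0}$. Its morphisms are linear combinations of diagrams with $k$ top and $k'$ bottom vertices, composed by stacking. Its *center* consists of the families $z=(z_k)_{k\ge0}$, with $z_k\in RA_k(\delta)$, such that $z_kd=dz_{k'}$ for every such diagram $d$.

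Formula (1.1) and principle (1.2) extend verbatim to these diagrams. At $\delta=n$, each of the families $(h^{(k)})_k$ and $D_\nu=(D_\nu^{(k)})_k$ acts on all tensor powers by a single element of $\mathbb ZS_n$. So these families lie in the center.

**Corollary 5.3.** *The center of the partition category consists of the sums $\sum_\nu c_\nu D_\nu$ over all partitions $\nu$, with arbitrary and uniquely determined $c_\nu\in R$. The map $h\mapsto(h^{(k)})_k$ embeds $R\otimes\Lambda$ in this center. Its image is dense, in the sense that every central family agrees with an element of the image on any prescribed finite set of objects.*

*Proof.* The sums make sense because $D_\nu^{(k)}=0$ for $|\nu|>k$. Let $\iota$ be the diagram with $k$ vertical strands and one extra isolated bottom vertex. Right multiplication by $\iota$ is injective on $RA_k(\delta)$, and $z_k\iota=\iota z_{k+1}$ for a central family $z$. So if $z_K=0$, then $z_k=0$ for all $k\le K$.

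Apply this observation to $z-\sum_{|\nu|\le K}[z_K]_\nu D_\nu$. By Theorem 5.2, the coefficient $c_\nu=[z_K]_\nu$ is independent of $K\ge|\nu|$, and $z=\sum_\nu c_\nu D_\nu$. Uniqueness also follows from Theorem 5.2.

By Theorem 4.4(a) there is an $h\in R\otimes\Lambda$ with $h^{(K)}=z_K$, and the same observation gives $h^{(k)}=z_k$ for all $k\le K$. Finally, a nonzero $h$ has $h^{(k)}\ne0$ as soon as $k\ge\deg h$, again by Theorem 4.4(a). ∎

## 6. Central Characters

Let $c(b)=j-i$ be the content of a box $b$ in row $i$ and column $j$. Put $\varepsilon=\lceil\ell\rceil-\lfloor\ell\rfloor$. For a partition $\mu$ with $|\mu|\le\ell$ define
$$W_\mu(t)=\frac{\prod_{b\in\mu}\big(1+(c(b)-1)t\big)}{\prod_{i=1}^{|\mu|+\varepsilon}\big(1+(x-i)t\big)}\ \in\mathbb Z[x][[t]].\tag{6.1}$$

**Theorem 6.2.** *For each $\mu$ with $|\mu|\le\ell$ there is a $\mathbb Z[x]$-algebra homomorphism $\omega_\mu\colon Z(\mathcal A_\ell)\to\mathbb Z[x]$ which sends $E^{(\ell)}(t)$ to $W_\mu(t)$. Together these maps identify $Z(\mathcal A_\ell)$ with the $\mathbb Z[x]$-subalgebra*
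$$\mathcal W_\ell\subseteq\prod_{|\mu|\le\ell}\mathbb Z[x]$$
*generated by the coefficients of $(W_\mu(t))_\mu$. For every $R$ and $\delta$ there is an algebra isomorphism*
$$Z(RA_\ell(\delta))\cong R\otimes_{\mathbb Z[x]}\mathcal W_\ell .$$

*Proof.* Let $k=\lfloor\ell\rfloor$ and let $n$ be large. By [HR, Theorem 3.22], the irreducible constituents of the $\mathbb CS_{n-\varepsilon}$-module $(\mathbb C^n)^{\otimes k}$ are indexed by the partitions $\lambda=(n-\varepsilon-|\mu|,\mu_1,\mu_2,\dots)$ with $|\mu|\le k$. On the constituent indexed by $\lambda$, the product $\prod_{i\le n-\varepsilon}(1+tJ_i)$ acts by $\prod_{b\in\lambda}(1+c(b)t)$ [Ju].

The contents of $\lambda$ are $0,1,\dots,n-\varepsilon-|\mu|-1$, together with the numbers $c(b)-1$ for $b\in\mu$. Dividing by $\gamma(t)$ and using Proposition 2.4(a), we see that $E^{(\ell)}(t)$ acts on the $\lambda$-isotypic component by the value of $W_\mu(t)$ at $x=n$.

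By (1.2), a polynomial over $\mathbb Z[x]$ in the $e_r^{(\ell)}$ is therefore zero if and only if the same polynomial in the coefficients of $W_\mu$ is zero for every $\mu$. By Theorem 4.4(a), every central element is such a polynomial, and the center commutes with base change. ∎

**Corollary 6.3.**

(a) *For every $R$ and $\delta$, $Z(RA_{k+1/2}(\delta))\cong Z(RA_k(\delta-1))$.*

(b) *If $R$ is a field, the blocks of $RA_\ell(\delta)$ are in bijection with the distinct series in $R[[t]]$ obtained from the $W_\mu(t)$, $|\mu|\le\ell$, by setting $x=\delta$.*

(c) *The algebras $Z(\mathbb CA_k(0))$ and $Z(\mathbb CA_{k+1/2}(1))$ cannot be generated by fewer than $k$ elements. So the number of generators in Theorem 4.4(a) is best possible.*

*Proof.* (a) Multiplying all the series $W_\mu$ for $\ell=k+\frac12$ by $1+(x-1)t$ does not change the $\mathbb Z[x]$-algebra which their coefficients generate. The resulting series are those for $\ell=k$, with $x$ replaced by $x-1$.

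(b) The blocks correspond to the maximal ideals of the center. The product of the ideals $\ker\omega_\mu$ of $Z(\mathcal A_\ell)$ is zero. So the map from $Z(\mathcal A_\ell)$ to any residue field of $Z(RA_\ell(\delta))$ kills some $\ker\omega_\mu$. Since $Z(\mathcal A_\ell)=\mathbb Z[x]\oplus\ker\omega_\mu$, the maximal ideals are exactly the kernels of the specializations of the $\omega_\mu$ at $x=\delta$. Two specializations are equal if and only if they agree on the generators $e_r^{(\ell)}$.

(c) By (a) it suffices to take $\ell=k$ and $\delta=0$. For $0\le j\le k$,
$$W_{(1^j)}(t)=\prod_{i=1}^j\frac{1-it}{1+(x-i)t}\equiv1-x\sum_{i=1}^j\frac{t}{1-it}\pmod{x^2}.$$
So the characters $\omega_{(1^j)}$ all specialize at $x=0$ to the same character $\chi$. For $1\le j\le k$, the map
$$\partial_j=\frac{\omega_{(1^{j-1})}-\omega_{(1^j)}}{x}\bigg|_{x=0}$$
induces a linear functional on $\mathbb C\otimes_{\mathbb Z[x]}Z(\mathcal A_k)=Z(\mathbb CA_k(0))$. It satisfies
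$$\partial_j(zz')=\chi(z)\partial_j(z')+\chi(z')\partial_j(z),\qquad \partial_j\big(e_r^{(k)}\big)=j^{\,r-1}\quad\text{for }r\ge1 .$$
The Vandermonde determinant shows that $\partial_1,\dots,\partial_k$ are linearly independent. A linear functional which satisfies this product rule is determined by its values on any set of algebra generators. So at least $k$ generators are needed. ∎

Part (a) should be compared with Martin's Morita equivalence between the two families of algebras [Ma2]. Part (b) gives a uniform block criterion over all fields. The blocks themselves were determined by Martin in characteristic zero [Ma1] and by Bowman, De Visscher and King in positive characteristic [BDK]. Over $\mathbb C$, a criterion of this form appears in [Cr1].

## 7. References

[BDK] C. Bowman, M. De Visscher and O. King, The blocks of the partition algebra in positive characteristic, *Algebr. Represent. Theory* **18** (2015), 1357–1388.

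[BDM1] C. Bowman, S. Doty and S. Martin, Integral Schur–Weyl duality for partition algebras, *Algebr. Comb.* **5** (2022), 371–399; arXiv:1906.00457.

[BDM2] C. Bowman, S. Doty and S. Martin, An integral second fundamental theorem of invariant theory for partition algebras, *Represent. Theory* **26** (2022), 437–454.

[BV] J. Brundan and M. Vargas, A new approach to the representation theory of the partition category, *J. Algebra* **601** (2022), 198–279; arXiv:2107.05099.

[CO] J. Comes and V. Ostrik, On blocks of Deligne's category $\underline{\mathrm{Rep}}(S_t)$, *Adv. Math.* **226** (2011), 1331–1377.

[Cr1] S. Creedon, The center of the partition algebra, *J. Algebra* **570** (2021), 215–266; arXiv:2005.00600.

[En] J. Enyang, Jucys–Murphy elements and a presentation for partition algebras, *J. Algebraic Combin.* **37** (2013), 401–454; arXiv:1009.1939.

[FH] H. K. Farahat and G. Higman, The centres of symmetric group rings, *Proc. Roy. Soc. London Ser. A* **250** (1959), 212–221.

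[HR] T. Halverson and A. Ram, Partition algebras, *European J. Combin.* **26** (2005), 869–921; arXiv:math/0401314.

[Hi] S. Hirota, A proof of the Jung–Kim conjecture on the centers of walled Brauer algebras, arXiv:2610.21576.

[Ju] A.-A. A. Jucys, Symmetric polynomials and the center of the symmetric group ring, *Rep. Math. Phys.* **5** (1974), 107–112.

[Mac] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford Univ. Press, 1995.

[Ma1] P. Martin, The structure of the partition algebras, *J. Algebra* **183** (1996), 319–358.

[Ma2] P. Martin, The partition algebra and the Potts model transfer matrix spectrum in high dimensions, *J. Phys. A* **33** (2000), 3669–3695.

[Mu] G. E. Murphy, The idempotents of the symmetric group and Nakayama's conjecture, *J. Algebra* **81** (1983), 258–265.

[Ry] C. Ryba, Stable centres I: wreath products, arXiv:2107.03752.

[VO] A. M. Vershik and A. Yu. Okounkov, A new approach to the representation theory of the symmetric groups II, arXiv:math/0503040.
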